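\documentclass[12pt]{article}

\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[letterpaper,margin=2.4cm]{geometry}
\usepackage[bf,small]{titlesec}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof for connectivity keeping paths\\ in strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chu, Park, and Ryu proved that from a strongly connected digraph of minimum semidegree at least $m+1$, one can delete the vertices of some dipath of order $m$ without destroying strong connectivity.
This settled the case $k=1$ of a conjecture of Mader.
We give a short proof, which consists of two applications of one rerouting lemma.
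The proof needs only minimum outdegree at least $m+1$ and minimum indegree at least $m$.
As a consequence, we determine all pairs of outdegree and indegree bounds that force such a dipath.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of Chartrand, Kaugars, and Lick~\cite{CKL72}, a $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor$ stays $k$-connected when a suitable vertex is deleted.
Mader~\cite{Mader10} showed that raising the bound by $m-1$ allows the vertex to be replaced by a path of order $m$.
For $k$-strong digraphs, he proved that minimum semidegree $2k$ is enough to delete one vertex~\cite{Mader91}, and he expected a dipath of order $m$ to cost an additional $m-1$ here as well.

\begin{conjecture}[Mader~{\cite[Conjecture~2]{Mader12}}]\label{conj:mader}
For positive integers $k$ and $m$, if $D$ is a $k$-strong digraph with $\delta^0(D)\ge 2k+m-1$, then $D-V(P)$ is $k$-strong for some dipath $P$ of order $m$.
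\end{conjecture}

Lin and Liu~\cite{LL26} have recently given counterexamples for all $k\ge7$ and $m\ge4$.
For $k=1$, Mader~\cite{Mader12} reached the conclusion under the assumption $\delta^0(D)\ge2m$, and Tian, Lai, Xu, and Meng~\cite{TLXM19} obtained the bound $m+1$ with certain oriented stars and double-stars in place of dipaths.
The case $k=1$ was then settled by Chu, Park, and Ryu.

\begin{theorem}[Chu, Park, and Ryu~{\cite[Theorem~1.3]{CPR26}}]\label{thm:cpr}
For a positive integer $m$, if $D$ is a strongly connected digraph with $\delta^0(D)\ge m+1$, then $D-V(P)$ is strongly connected for some dipath $P$ of order $m$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:cpr}.
With no extra work, it yields the following stronger statement.

\begin{theorem}\label{thm:main}
For a positive integer $m$, if $D$ is a strongly connected digraph with $\delta^+(D)\ge m+1$ and $\delta^-(D)\ge m$, then $D-V(P)$ is strongly connected for some dipath $P$ of order $m$.
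\end{theorem}

We start, as in~\cite{CPR26,TLXM19}, from a maximal strongly connected subdigraph $H$ that misses a dipath of order $m$, and we try to enlarge it.
This approach goes back to Mader~\cite{Mader12}.
The proof in~\cite{CPR26} first finds a long dipath leaving or entering $H$, by a case analysis on strong components.
It then chooses this dipath and a dipath returning to $H$ under two further extremal conditions, and excludes several ranges of arcs by rotations.

We keep two ideas from that proof: rerouting from a fixed out-neighbor of $H$, and continuing a longest dipath into a second dipath at the first out-neighbor of its terminal vertex (see \cite[Lemmas~2.1 and~3.2]{CPR26} for the latter).
The simplification comes from two changes.
First, in place of a returning dipath, we grow a set $X$ of vertices that can reach $H$, so that only one in-neighbor of $X$ has to be freed at a time.
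Second, before rerouting a dipath, we cut it off at the last in-neighbor of $X$ on it.
That vertex can then occur only at the end of the new dipath, where it is easily dropped.
The analysis of strong components, the rotations, and the index computations all become unnecessary.

Neither bound in Theorem~\ref{thm:main} can be lowered.
More precisely, the following holds.

\begin{corollary}\label{cor:pairs}
For positive integers $m$, $s$, and $t$, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=1pt]
\item Every strongly connected digraph $D$ with $\delta^+(D)\ge s$ and $\delta^-(D)\ge t$ has a dipath $P$ of order $m$ for which $D-V(P)$ is strongly connected.
\item $\min\{s,t\}\ge m$ and $\max\{s,t\}\ge m+1$.
\end{enumerate}
\end{corollary}

In Section~\ref{sec:preliminaries} we fix notation and prove the rerouting lemma.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, using no other result.
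Section~\ref{sec:sharpness} gives the examples needed for Corollary~\ref{cor:pairs}.

\section{Notation and preliminaries}\label{sec:preliminaries}

Digraphs are finite and have neither loops nor parallel arcs, but they may have directed cycles of length two.
The minimum outdegree and indegree of $D$ are denoted by $\delta^+(D)$ and $\delta^-(D)$, and the smaller of the two is the \emph{minimum semidegree} $\delta^0(D)$.
The \emph{order} of a dipath is its number of vertices.
A digraph with one vertex counts as strongly connected.

Let $X\subseteq V(D)$.
The subdigraphs induced by $X$ and by $V(D)\setminus X$ are written $D[X]$ and $D-X$.
We denote by $N^+(X)$ the set of vertices \emph{outside} $X$ that receive an arc from $X$, and by $N^-(X)$ the set of vertices \emph{outside} $X$ that send an arc to $X$.
Reversing all arcs exchanges $N^+$ with $N^-$ and $\delta^+$ with $\delta^-$, and does not affect strong connectivity.

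The next lemma trades a dipath that covers $N^-(X)$ for a long dipath that does not.

\begin{lemma}\label{lem:reroute}
Let $D$ be a strongly connected digraph, let $X\subseteq V(D)$ be nonempty, and let $P$ be a dipath in $D-X$ with $N^-(X)\subseteq V(P)$.
Let $q$ be a vertex outside $X\cup V(P)$.
Then, for some $b\in N^-(X)$, the digraph $D-(X\cup\{b\})$ contains a dipath of order $\delta^+(D)$ starting at $q$.
\end{lemma}

\begin{proof}
As $D$ is strongly connected, $N^-(X)\ne\emptyset$.
Let $b$ be the last vertex of $P$ in $N^-(X)$.
Discarding the vertices after $b$ preserves the hypotheses, so we may assume that $P$ ends at $b$.

Let $R$ be a longest dipath in $D-(X\cup V(P))$ starting at $q$, and let $r$ be its last vertex.
Since $r\notin X\cup V(P)$ and $N^-(X)\subseteq V(P)$, the vertex $r$ has no out-neighbor in $X$.
By the choice of $R$, all out-neighbors of $r$ therefore lie on $R$ or on $P$.
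If some of them lie on $P$, extend $R$ by stepping from $r$ to the first of these along $P$ and then following $P$ to $b$; otherwise leave $R$ unchanged.
The resulting dipath avoids $X$ and contains $r$ together with all its out-neighbors, so its order is at least $\delta^+(D)+1$.
It can contain $b$ only as its last vertex.
Hence its first $\delta^+(D)$ vertices form the required dipath.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $m$ and $D$ be as in Theorem~\ref{thm:main}.
Call a set $S\subseteq V(D)$ \emph{avoidable} if $D-S$ contains a dipath of order $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\delta^+(D)\ge m+1$, a dipath of order $m+2$ can be built greedily, and its first vertex forms an avoidable set.
Thus we may take a maximal nonempty avoidable set $H$ such that $D[H]$ is strongly connected.
Let $P$ be a dipath of order $m$ in $D-H$.
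It suffices to show that $V(D)=H\cup V(P)$, so suppose that some vertex $x$ lies outside $H\cup V(P)$.

We first find a vertex $q\in N^+(H)$ such that $H\cup\{q\}$ is avoidable.
If $P$ misses a vertex of $N^+(H)$, that vertex will do.
Otherwise, apply Lemma~\ref{lem:reroute} to $H$, $P$, and $x$ with all arcs reversed.
It gives a vertex $q\in N^+(H)$ and a dipath of order $\delta^-(D)\ge m$ in $D-(H\cup\{q\})$, as required.

Fix this $q$, and let $X$ be a maximal set such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=1pt]
\item $H\subseteq X\subseteq V(D)\setminus\{q\}$, and every vertex of $X$ can reach $H$ in $D[X]$;
\item $X\cup\{q\}$ is avoidable.
\end{enumerate}
Such a set exists, because $H$ satisfies both conditions.

If $q\in N^-(X)$, then by~(a) there is a dipath $Z$ from $q$ to $H$ in $D[X\cup\{q\}]$.
The set $H\cup V(Z)$ is avoidable by~(b), and it induces a strongly connected digraph because $q\in N^+(H)$.
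This contradicts the maximality of $H$.
Hence $q\notin N^-(X)$.
Adding any vertex of $N^-(X)$ to $X$ therefore preserves~(a), and the maximality of $X$ shows that
\begin{equation}\label{eq:blocked}
X\cup\{q,b\}\text{ is not avoidable for any }b\in N^-(X).
\end{equation}

By~(b), there is a dipath $P'$ of order $m$ in $D-(X\cup\{q\})$, and by~\eqref{eq:blocked} it contains all of $N^-(X)$.
Lemma~\ref{lem:reroute}, applied to $X$, $P'$, and $q$, gives a vertex $b\in N^-(X)$ and a dipath of order $\delta^+(D)\ge m+1$ in $D-(X\cup\{b\})$ starting at $q$.
Deleting $q$ from this dipath shows that $X\cup\{q,b\}$ is avoidable, contrary to~\eqref{eq:blocked}.
\end{proof}

Theorem~\ref{thm:cpr} is the special case in which also $\delta^-(D)\ge m+1$.

\section{Sharpness of the degree bounds}\label{sec:sharpness}

We use two constructions.
The first is the digraph $D_{m,2}$ of~\cite{CPR26}, where it is traced to Mader~\cite{Mader12}.

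\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Theorem~\ref{thm:main}, applied to $D$ or to its reverse, shows that (ii) implies~(i).
Suppose that (ii) fails.
Then $s=t=m$ or $\min\{s,t\}\le m-1$.

Assume first that $s=t=m$.
Form $D$ from complete digraphs on disjoint $m$-sets $A$ and $B$ and two further vertices $x$ and $y$, by adding all arcs from $x$ to $A$, from $A$ to $y$, from $y$ to $B$, and from $B$ to $x$.
This digraph is strongly connected, and $\delta^+(D)=\delta^-(D)=m$.
Consider a dipath $P$ of order $m$.
If $P$ contains $x$ or $y$, then both $A$ and $B$ keep a vertex in $D-V(P)$, and one of these two vertices cannot reach the other.
Otherwise $V(P)$ is $A$ or $B$, and $x$ or $y$ has no out-neighbor in $D-V(P)$.
Thus (i) fails.

In the remaining case, by reversing arcs we may assume that $t\le m-1$, and so $m\ge2$.
Begin with a complete digraph on a set $K$ of $s+m$ vertices.
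For each $v\in K$, add two new disjoint complete digraphs of order $m-1$, let $S_v$ be the set of their $2m-2$ vertices, and add all arcs from $v$ to $S_v$ and from $S_v$ to $K$.
The resulting digraph $D$ is strongly connected, with $\delta^+(D)\ge s$ and $\delta^-(D)=m-1\ge t$.
Since $D-K$ is a disjoint union of digraphs of order $m-1$, every dipath $P$ of order $m$ contains some $v\in K$.
As $|K|>m$ and $|S_v|>m-1$, the dipath $P$ misses a vertex of $K$ and a vertex of $S_v$.
The former cannot reach the latter in $D-V(P)$, because $N^-(S_v)=\{v\}$.
Thus (i) fails again.
\end{proof}

\end{document}
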